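\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainthm}{Theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Dd}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Longest cycles and paths in critical graphs]
{On longest cycles and paths in colour-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k \geq 4$, the least circumference of a $k$-critical graph on $n$ vertices has order $\log n$.
The known upper and lower bounds differ by a factor of order $k$, and Shapira and Thomas asked for the correct dependence on $k$, both for cycles and for paths.
We show that in each case the answer is $k+\log_k n$, up to absolute constant factors.
We also find the leading constants for large $k$: when $n$ is large in terms of $k$, the least circumference is $(8+o(1))\log_k n$, and the least length of a longest path is $(16+o(1))\log_k n$.
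\end{abstract}

\maketitle

A graph is \emph{$k$-critical} if it is not $(k-1)$-colourable but each of its proper subgraphs is.
The \emph{circumference} of a graph is the length of a longest cycle.
For $k \geq 4$ and $n \geq k+2$, let $L_k(n)$ be the least circumference of a $k$-critical graph on $n$ vertices.
Let $P_k(n)$ be the least number of vertices in a longest path of such a graph.

The study of $L_k(n)$ goes back to Dirac \cite{Dirac} and to Kelly and Kelly \cite{KK}, who proved that it tends to infinity with $n$.
Determining its growth is Problem 5.11 in the book of Jensen and Toft \cite{JT}.
In 1963 Gallai \cite{Gallai} showed that, for infinitely many $n$,
\[
L_k(n) \leq \frac{2(k-1)}{\log(k-2)}\log n .
\]
Alon, Krivelevich, and Seymour \cite{AKS} found a path of length $\log n/\log(k-2)$ in every $k$-critical graph on $n$ vertices, and deduced a lower bound of order $\sqrt{\log_k n}$ for cycles.
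Shapira and Thomas \cite{ST} then proved that $L_k(n) \geq \frac{1}{100}\log_k n$.

These results fix the order of $L_k(n)$ for each $k$, but leave a gap of order $k$.
Shapira and Thomas asked whether there are a function $f$ and absolute constants $c_1,c_2$ such that
\[
c_1 f(k)\log n \leq L_k(n) \leq c_2 f(k)\log n,
\]
and noted that the corresponding question for paths is also open.
We know of no later improvement to Gallai's bound.
Our first theorem answers both questions.

\begin{mainthm} \label{thm:order}
There is an absolute constant $C$ such that, for all $k \geq 4$ and $n \geq k+2$,
\[
\tfrac25 (k+\log_k n) \leq L_k(n) \leq P_k(n) \leq C(k+\log_k n).
\]
\end{mainthm}

Thus $f(k) = 1/\log k$ works for all $n \geq k^k$, while no single function works for all $n \geq k+2$.
For large $k$ we can be more precise.
The best constant that may replace $\frac1{100}$ in the theorem of Shapira and Thomas tends to $4$.

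\begin{mainthm} \label{thm:four}
Let $\eps>0$, and let $k$ be sufficiently large.
Then $L_k(n) \geq (4-\eps)\log_k n$ for every $n \geq k+2$, and $P_k(n) \leq (4+\eps)\log_k n$ for some $n$.
\end{mainthm}

The constant $4$ is attained only when $n$ is bounded in terms of $k$.
For larger graphs it doubles for cycles, and doubles again for paths.

\begin{mainthm} \label{thm:eight}
Let $\eps>0$, and let $k$ be sufficiently large.
Then for all sufficiently large $n$,
\[
\left|\frac{L_k(n)}{\log_k n} - 8\right| \leq \eps
\qquad\text{and}\qquad
\left|\frac{P_k(n)}{\log_k n} - 16\right| \leq \eps .
\]
\end{mainthm}

We do not determine the exact constants for any one value of $k$.

Our method resembles that of Funk and Mayhew \cite{FM}, who bound the size of an excluded minor of given rank for several classes of matroids.
They put the representations of single-element deletions into a canonical form, and count these by way of a ``fixing set'', a term that we borrow.
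If the excluded minor is too large, then several of the representations agree, and can be glued into a representation of the whole matroid.
A critical graph is also a minimal obstruction, and the representations of its deletions are colourings.
A first form of this argument for colourings, along a depth-first search tree, is already in \cite{AKS}; see \cite[Lemma 2.1]{ST}.
Here we choose much smaller fixing sets, and show that nearly every vertex in them accounts for four vertices of a cycle.
The upper bounds come from running the count backwards: we give each colouring of a fixing set its own small obstruction.

\section{Preliminaries} \label{sec:prelim}

\subsection{Critical graphs}
Graphs are finite and simple, and $\log$ is to base $2$.
Throughout, $k \geq 4$ and $r = k-1$.
We write $p(G)$ for the largest number of vertices in a path of $G$.

We use the following standard facts.
A $k$-critical graph is $2$-connected and has minimum degree at least $k-1$, so its circumference is at least $k$.
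The \emph{cone} over a graph is obtained by adding a vertex adjacent to all others; the cone over a $(k-1)$-critical graph is $k$-critical.
Given disjoint $k$-critical graphs with edges $x_1u_1$ and $x_2u_2$, their \emph{Haj\'os join} \cite{Hajos} is obtained by deleting these two edges, identifying $x_1$ with $x_2$, and adding the edge $u_1u_2$.
It is again $k$-critical.
Odd wheels and their Haj\'os joins with $K_4$ are $4$-critical graphs of every order at least $6$.
Taking cones, there is a $k$-critical graph of every order at least $k+2$.

\subsection{Colourings of deletions}
Except in Section \ref{sec:short}, $G$ is a $k$-critical graph with $n$ vertices and circumference $L$, and a \emph{colouring} is a proper colouring with colours $1,\ldots,r$.
For $D \subseteq V(G)$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$.
We call $D$ \emph{connected} if $G[D]$ is connected.
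A colouring of a set $J$ disjoint from $D$ \emph{extends to $D$} if it is the restriction of a colouring of $G[D \cup J]$.
This property is unaffected by permuting the colours.

For each vertex $u$, fix a colouring $\phi_u$ of $G-u$.

\begin{lem} \label{lem:glue}
Let $u \in D \subseteq V(G)$.
The restriction of $\phi_u$ to $N(D)$ does not extend to $D$.
In particular, if $v \notin D \cup N(D)$, then $\phi_u$ and $\phi_v$ differ on $N(D)$.
\end{lem}

\begin{proof}
An extension could be glued to the colouring that $\phi_u$ induces on $G-D$, giving a colouring of $G$.
If $\phi_u$ and $\phi_v$ agreed on $N(D)$, then $\phi_v$ would provide an extension.
\end{proof}

\subsection{Crossings and reserves}
Let $D$ be connected, and let $x,y$ be distinct vertices outside $D$.
An \emph{$x$-$y$ crossing} of $D$ is an $x$-$y$ path whose interior is nonempty and contained in $D$.
Let $\ell_D(x,y)$ be the largest number of interior vertices in such a crossing, or $0$ if there is none.
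Thus $\ell_D(x,y) \geq 1$ exactly when $x,y \in N(D)$.

Let $\Dd$ be a family of disjoint connected sets, all disjoint from a set $X$.
For each pair $x,y$ of distinct vertices of $X$, select $|X|$ members $D$ of $\Dd$ with the largest values of $\ell_D(x,y)$, or select all members if there are fewer than $|X|$.
We say that the selected sets are \emph{reserved for $X$}.
At most $|X|^3/2$ sets are reserved.
If $D \in \Dd$ is not reserved, then for each pair $x,y$ there are at least $|X|$ reserved sets $D'$ with $\ell_{D'}(x,y) \geq \ell_D(x,y)$.
So any list of at most $|X|$ crossings of $D$ with ends in $X$ can be replaced by crossings of \emph{distinct} reserved sets, with the same ends and no loss of length.

\subsection{Targets and pieces}
We need a substitute for a depth-first search tree in which every branch lies on a cycle.

\begin{lem} \label{lem:twoends}
Let $D$ be connected, let $x,y \in N(D)$ be distinct, and let $x',y' \in D$ be neighbours of $x$ and $y$, respectively.
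If $v \in D$ lies on an $x$-$y$ crossing of $D$, then $v$ lies on one that uses $xx'$ or $yy'$.
\end{lem}

\begin{proof}
Let $Z$ be an $x$-$y$ crossing through $v$.
Take paths $J$ and $J'$ in $G[D]$, from $x'$ and $y'$ respectively, that meet $Z$ only in their last vertices $w$ and $w'$.
If $w$ lies on the subpath of $Z$ from $x$ to $v$, then follow $xx'$, then $J$, then $Z$ from $w$ to $y$.
The symmetric case for $w'$ is the same.
So assume that $x,w',v,w,y$ are distinct and occur on $Z$ in this order.
If $J$ meets $J'$, then $J \cup J'$ contains a path from $x'$ that meets $Z$ only in its last vertex $w'$, and we are in the first case.
Otherwise follow $xx'$, then $J$, then $Z$ from $w$ back to $w'$, then $J'$ in reverse, then $y'y$.
\end{proof}

For each path $R$, with a left end $x$ and a right end $y$, and each component $D$ of $G-V(R)$ adjacent to both ends, fix neighbours $x',y' \in D$ of $x$ and $y$.
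Also fix an edge $z_1z_2$, regarded as a path $R_2$ with left end $z_1$.

Let $v$ be any other vertex.
Since $G$ is $2$-connected, $R_2$ is contained in a cycle through $v$.
Suppose that a path $R_i$, with vertex set $\{z_1,\ldots,z_i\}$ not containing $v$, is contained in a cycle through $v$.
The rest of this cycle is a crossing of the component of $G-V(R_i)$ that contains $v$.
By Lemma \ref{lem:twoends}, we may extend $R_i$ on the left by $xx'$, or on the right by $yy'$, to a path $R_{i+1}$ that is still contained in a cycle through $v$.
Call the new vertex $z_{i+1}$, and continue until the new vertex is $v$.

The choices of left or right form a word of length at most $L-2$.
Hence there is a set $\Omega$ of vertices that all have the same word, with
\[
|\Omega| \geq (n-2)/2^{L-1} \geq n/2^L .
\]
The members of $\Omega$ are the \emph{targets}.
There is an integer $h$, with $3 \leq h \leq L$, such that each target $v$ is the vertex $z_h$ of its own sequence.
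For $1 \leq i<h$, the component of $G-\{z_1,\ldots,z_i\}$ that contains $v$ is a \emph{piece of depth $i$}.

Because the word is fixed, induction on $i$ shows that all targets in a piece of depth $i$ have the same path $R_{i+1}$, and that distinct pieces of depth $i$ are disjoint with no edge between them.
We call $z_1,\ldots,z_i$ the \emph{ancestors} of the piece, and $z_{i+1}$ its \emph{pivot}.
The pivot belongs to the piece, and every neighbour of the piece is an ancestor.
The pieces form a tree under inclusion, with root $V(G)-z_1$.
Two pieces that are not nested are disjoint, with no edge between them.
A piece of depth $h-1$ contains just one target, namely its pivot.
In any other piece, every target lies in a child, and no child contains the pivot.

For each target $v$, fix a cycle $Z_v$ containing its path $R_h$.
Every vertex of $Z_v$ is $z_1$, or is the pivot of a piece containing $v$, or lies in the smallest such piece.
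Therefore \emph{a piece that does not contain $v$ is disjoint from $Z_v$}.
Deleting the edge $z_1z_2$ divides $R_h$ into two \emph{sides}.
Along each side, the vertices $z_i$ appear in order of their indices.

\begin{lem} \label{lem:crude}
We have $n \leq (2r)^L$.
\end{lem}

\begin{proof}
To each target $v$ assign the sequence $\phi_v(z_1),\ldots,\phi_v(z_{h-1})$, read along its own ancestors.
Let $u$ and $v$ be distinct targets, and let $i$ be the least depth at which they lie in different pieces.
They share $z_1,\ldots,z_i$, and by Lemma \ref{lem:glue} their colourings differ on these vertices.
So $|\Omega| \leq r^{h-1}$.
\end{proof}

A bound of this kind also follows from the argument of \cite{AKS} together with the theorem of Bria\'nski et al.\ \cite{BJMMSS} that the treedepth of a $2$-connected graph is at most its circumference.
We shall need the extra information carried by the cycles $Z_v$.

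\subsection{Overview}
Section \ref{sec:short} contains the constructions, and with Lemma \ref{lem:crude} it proves Theorem \ref{thm:order}.

Lemma \ref{lem:crude} identifies a target by the colours of all its ancestors.
In Section \ref{sec:any} we record the colours of only some ancestors, which form the fixing sets, together with a bounded number of bits for each neighbour of the current piece.
Most of the fixed vertices can be joined in sequence by crossings with three interior vertices, and this is the source of the constant $4$.
The extra bits are paid for by a second cycle, which shows that the neighbourhoods we meet have total size at most $4L$.

In Section \ref{sec:large} we show that, when $n$ is large, few of the ancestors above a branching piece need to be fixed.
The count may then be charged to a single child of that piece.
Two children give a cycle of twice the length, and two such cycles give a path of twice the length again.

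\section{Graphs without long paths} \label{sec:short}

We first build critical graphs of order roughly $k^m$ whose paths have only about $4m$ vertices.
As in Zykov's construction \cite{Zykov}, there is one new part for each tuple of choices.

\begin{lem} \label{lem:stars}
Let $s,m,t,b$ be positive integers with $m+tb \leq s$.
There is an $(s+1)$-critical graph $Q$ with
\[
b^{mt} \leq |V(Q)| \leq s+mt+(m+1)b^{mt}
\quad\text{and}\quad
p(Q) \leq 4(s+mt)+3 .
\]
\end{lem}

\begin{proof}
Start with a clique on $s$ vertices, and name the $s$ colours after them.
To give a new vertex the \emph{list} $\Lambda$ means to join it to all clique vertices outside $\Lambda$.
Choose disjoint sets of colours $B_1,\ldots,B_t$, each of size $b$, and $m$ further colours $\beta_1,\ldots,\beta_m$.
For $1 \leq i \leq m$ and $1 \leq j \leq t$, add a vertex $u_{ij}$ with list $B_j$.

For each array $a=(a_{ij})$ with $a_{ij} \in B_j$, add a star with centre $c_a$ and leaves $w_{a,1},\ldots,w_{a,m}$.
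Give $c_a$ the list $\{\beta_1,\ldots,\beta_m\}$.
Give $w_{a,i}$ the list $\{a_{i1},\ldots,a_{it},\beta_i\}$, and join it to $u_{i1},\ldots,u_{it}$.

The resulting graph is not $s$-colourable.
Indeed, the colours of the vertices $u_{ij}$ would form an array $a$; each $w_{a,i}$ would have colour $\beta_i$; and no colour would remain for $c_a$.

Deleting any centre $c_a$ leaves an $s$-colourable graph.
To see this, give each $u_{ij}$ the colour $a_{ij}$, and each $w_{a,i}$ the colour $\beta_i$.
For $a' \neq a$, choose $i,j$ with $a'_{ij} \neq a_{ij}$.
Colour $w_{a',i}$ with $a'_{ij}$, colour $c_{a'}$ with $\beta_i$, and colour each other leaf $w_{a',i'}$ with $\beta_{i'}$.

Let $Q$ be any $(s+1)$-critical subgraph.
It contains all $b^{mt}$ centres, which gives the bounds on its order.
Deleting the clique and the vertices $u_{ij}$ cuts any path into at most $s+mt+1$ subpaths.
Each lies in a star, and so has at most three vertices.
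\end{proof}

\begin{cor} \label{cor:stars}
For each sufficiently large $s$ there is an $(s+1)$-critical graph $Q$ with
\[
\frac{p(Q)}{\log(|V(Q)|-1)} \leq \frac{4+o(1)}{\log s},
\]
where $o(1)$ tends to zero as $s \to \infty$.
\end{cor}

\begin{proof}
Take $m=\lfloor s/2 \rfloor$, $t=\lceil \log s\rceil$, and $b=\lfloor s/(2t)\rfloor$.
Then $p(Q) \leq (4+o(1))mt$ and $\log b=(1-o(1))\log s$.
\end{proof}

To reach every order, we arrange copies of such a graph in a tree.
With $Q$ a clique, this is essentially Gallai's construction \cite{Gallai}.

\begin{lem} \label{lem:tree}
Let $Q$ be a $(k-1)$-critical graph with $N$ vertices, and let $n \geq N+k+2$.
Then $L_k(n) \leq \lambda$ and $P_k(n) \leq 2\lambda$, where
\[
\lambda = \frac{2p(Q)\log n}{\log(N-1)} + 3p(Q)+4k .
\]
\end{lem}

\begin{proof}
By division with remainder, write $n=aN+br+n'$, where $a \geq 1$, $0 \leq br<N$, and $k+2 \leq n' \leq 2k$.
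Take $a$ cones over $Q$, $b$ copies of $K_k$, and one $k$-critical graph of order $n'$.
Distinguish a vertex in each, using the added vertex in the case of a cone.
We combine these graphs by Haj\'os joins, always identifying the distinguished vertices to a single vertex $x$.
Each cone has $N$ edges at $x$, so it can take part in $N$ joins.

Join the $a$ cones in the pattern of a rooted tree that is filled level by level, with $N-1$ children to a node.
This tree has at most $2+\log n/\log(N-1)$ levels.
Join the other $b+1 \leq N-1$ graphs to one of its leaves.
The result is a $k$-critical graph $G$ with $n$ vertices.

In $G-x$, the remainders of the constituent graphs are connected by cut-edges in the pattern of a tree.
A path of $G-x$ visits each of them at most once.
It visits at most $3+2\log n/\log(N-1)$ copies of $Q$, and at most two other constituents.
Hence $p(G-x) \leq \lambda-2$.
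Deleting $x$ from a cycle of $G$ leaves a connected graph with a spanning path, and deleting $x$ from a path leaves at most two paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We have $L_k(n) \geq k$.
Since $2r \leq k^{3/2}$, Lemma \ref{lem:crude} gives $L_k(n) \geq \frac23\log_k n$.
The larger of these two bounds is at least $\frac25(k+\log_k n)$.
Clearly $L_k(n) \leq P_k(n)$.

For the upper bound we may assume $n>2k$.
Lemma \ref{lem:tree} with $Q=K_{k-1}$ gives $P_k(n) \leq 8k\log_k n+14k$.
This suffices if $k<12$ or $\log_k n<3$.

Otherwise take $Q$ from Lemma \ref{lem:stars}, with
\[
s=k-2, \quad t=1, \quad b=\lfloor s/2\rfloor, \quad m=\min\{b,\lfloor \log_k n\rfloor-2\}.
\]
Its order $N$ satisfies $N+k+2 \leq k^{m+2} \leq n$ and $N-1 \geq (b-1)^m \geq k^{m/2}$.
Also $p(Q) \leq 6k$.
Since $m \geq \min\{k/3,\frac14\log_k n\}$,
\[
\frac{\log n}{\log(N-1)} \leq \frac{2\log_k n}{m} \leq 8+\frac{6\log_k n}{k}.
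\]
Lemma \ref{lem:tree} now gives $P_k(n) \leq 144\log_k n+236k$.
\end{proof}

\section{Graphs of arbitrary order} \label{sec:any}

Let $P$ be a piece with children.
Write $A(P)$ for the set consisting of its ancestors and its pivot.
This is the vertex set of the path $R_i$ shared by its children; let $x_P$ and $y_P$ be the ends of that path.
One of them is the pivot of $P$.
Each child $E$ of $P$ is a component of $G-A(P)$ adjacent to both ends, and we put $\ell(E)=\ell_E(x_P,y_P)$.

The next theorem is the main step in both lower bounds.
It allows a set $I$ of ancestors to be ignored.
For Theorem \ref{thm:four} we take $I$ to be empty.

\begin{thm} \label{thm:main}
There is an absolute constant $C_1$ with the following property.
Let $D_0 \subseteq P$ be pieces with children, let $A=A(P)$, let $Y \subseteq A$, and put $I=A-Y$.
Let $U$ be a nonempty set of targets in $D_0$.
Suppose that, for each $u \in U$, the restriction of $\phi_u$ to $N(D)-I$ does not extend to $D$, where $D$ is the child of $D_0$ containing $u$.
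Then some child $E$ of $P$ that meets $U$ satisfies
\[
|U| \leq r^{|Y|+\ell(E)/4}\,(C_1\log k)^L .
\]
\end{thm}

We keep this notation until the theorem is proved.
The hypothesis passes to smaller pieces:
\begin{equation} \label{eq:noext}
\begin{gathered}
\text{if $D \subsetneq D_0$ is a piece and $u \in U \cap D$, then}\\
\text{the restriction of $\phi_u$ to $N(D)-I$ does not extend to $D$.}
\end{gathered}
\end{equation}
Indeed, an extension to $D$ could be completed by $\phi_u$ to an extension to the child of $D_0$ containing $D$.

A \emph{$D$-chain} is a sequence of distinct vertices, possibly empty, in which any two consecutive terms $x,y$ satisfy $\ell_D(x,y) \geq 3$.

\begin{lem} \label{lem:chains}
Let $D$ be connected and let $\Gamma \subseteq N(D)$.
There are a set $K \subseteq \Gamma$ and a set $H \subseteq D$, with $|H| \leq 2$, such that $K$ is the union of two disjoint $D$-chains and no vertex of $\Gamma-K$ has a neighbour in $D-H$.
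\end{lem}

\begin{proof}
Let $(V_0,V_1)$ be the bipartition of a spanning tree of $G[D]$.
Take a longest sequence of distinct vertices $x_1,\ldots,x_m \in \Gamma$ for which there are neighbours $w_1,\ldots,w_m \in V_0$ with $w_i \neq w_{i+1}$ for all $i<m$.
The tree path from $w_i$ to $w_{i+1}$ has at least three vertices, so the sequence is a $D$-chain.
If $m \geq 1$, put $w_m$ in $H$.
By maximality, no unused vertex of $\Gamma$ has a neighbour in $V_0-H$.
Repeat with $V_1$ and the unused vertices of $\Gamma$.
\end{proof}

We now descend through the tree of pieces in rounds.
Choose $U_0 \subseteq U$, with $|U_0| \geq |U|/r^{|Y|}$, such that the colourings $\phi_u$ for $u \in U_0$ agree on $Y$.
Put $Y_0=Y$.
Round $j$ produces a piece $D_j \subsetneq D_{j-1}$, a nonempty set $U_j \subseteq U_{j-1} \cap D_j$, and sets $T_j$ and $K_j$.
We write $S_j=N(D_j)$, let $\Delta_j$ be the difference between the depths of $D_j$ and $D_{j-1}$, and define
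\begin{align*}
\Gamma_j &= T_j-(T_1 \cup \cdots \cup T_{j-1}),\\
Y_j &= (S_j \cap Y) \cup (T_j-\Gamma_j-A) \cup K_j,\\
W_j &= Y_j-Y_{j-1}.
\end{align*}
Here $T_j$ is a set of neighbours of $D_j$ that we shall be able to join by crossings elsewhere, and $\Gamma_j$ consists of its new members.
The set $Y_j$ is the \emph{fixing set} of the round, and $W_j$ consists of the newly fixed vertices.

\begin{lem} \label{lem:round}
If $|U_{j-1}| \geq (|S_{j-1}|+2)^3$, then round $j$ can be carried out so that the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $T_j=S_j \cap \{z_1,\ldots,z_i\}$, where $i$ is the depth of $D_{j-1}$ or of $D_j$.
\item There is a family of disjoint pieces in $D_{j-1}-D_j$, called the \emph{spares} of round $j$, such that for all distinct $x,y \in T_j$ at least $|T_j|$ spares $D$ satisfy $\ell_D(x,y) \geq \ell_{D_j}(x,y)$.
\item $K_j \subseteq \Gamma_j-A$, and $K_j$ is the union of two disjoint $D_j$-chains.
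\item The colourings $\phi_u$, for $u \in U_j$, all induce the same partition of $Y_j$.
\item $|U_{j-1}| \leq 2^{12(|S_{j-1}|+\Delta_j)}\min\{r,|S_j|\}^{|W_j|}\,|U_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=|S_{j-1}|$ and $M=(B+2)^3$.
The \emph{weight} of a set is the number of members of $U_{j-1}$ that it contains.
A piece in $D_{j-1}$ is \emph{light} if its weight is at most $|U_{j-1}|/M$.
Pieces of depth $h-1$ are light, and $D_{j-1}$ is not.
So the maximal light pieces of positive weight partition $U_{j-1}$.
Reserve from this family for $S_{j-1}$.
The reserved pieces carry at most half of the total weight.

At each depth, fewer than $M$ pieces in $D_{j-1}$ are not light.
Since $\sum_{\Delta \geq 1}2^{-\Delta}=1$, there are an integer $\Delta \geq 1$ and a piece $P'$, lying $\Delta-1$ levels below $D_{j-1}$, such that the unreserved members of our family that are children of $P'$ have total weight at least $|U_{j-1}|/(2^{\Delta+1}M)$.
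Let $\Dd$ be the set of these children.
We shall choose $D_j \in \Dd$, so that $\Delta_j=\Delta$.
Let $X$ consist of $N(P')$ and the pivot of $P'$.
Then $|X| \leq B+\Delta$, and $N(D) \subseteq X$ for each $D \in \Dd$.
Reserve again, this time from $\Dd$ for $X$.

In both cases below we use the following count.
A given partition of $Y_j \cap Y_{j-1}$ extends in at most $\min\{r,|S_j|\}^{|W_j|}$ ways to a partition of $Y_j$ with at most $r$ classes.
This follows by adding the vertices of $W_j$ one at a time, since $Y_j \subseteq S_j$.

\medskip
\noindent\emph{Case 1: the pieces reserved for $X$ carry at least half the weight of $\Dd$.}
Let $D_j$ be the heaviest of them.
Put $T_j=S_j \cap S_{j-1}$ and $K_j=\emptyset$.
The spares are the pieces reserved for $S_{j-1}$.
Let $U_j$ be a largest subset of $U_{j-1} \cap D_j$ that satisfies (R4).
Apart from the choice of a partition of $Y_j$, we have lost a factor of at most $2|X|^3$ from the weight of $\Dd$.

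\medskip
\noindent\emph{Case 2: the other members of $\Dd$ carry at least half of its weight.}
We shall choose $D_j$ from these other members, put $T_j=S_j$, and use the pieces reserved for $X$ as spares.
For each candidate $D$, let $\Gamma$ be the set that $\Gamma_j$ would be if $D$ were chosen.
Apply Lemma \ref{lem:chains} to $D$ and $\Gamma-A$, obtaining $K(D)$ and $H(D)$.
Retain only the targets in candidates that have the pair $(N(D),K(D))$ of greatest total weight, and call this pair $(S_j,K_j)$.
This loses a factor of at most $2^{2|X|}$, and it determines $Y_j$.
Next retain only the targets whose colourings induce the most common partition of $Y_j$.

Put the colourings of the retained targets into canonical form, by permuting the colours of each so that they all agree on $Y_j$ and use only colours from $\{1,\ldots,|S_j|\}$ on $S_j$.
Let $J=S_j-I$.
For a retained target $u$ in a candidate $D$, and for each $w \in H(D)$, record the set of neighbours of $w$ in $J$ and the set of colours that $\phi_u$ uses on them.
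Use empty sets to fill the record if $|H(D)|<2$.
There are at most $2^{4|X|}$ possible records.
Let $U_j$ be a largest set of retained targets with the same record.

We claim that $U_j$ lies in a single candidate.
Suppose that $u \in U_j$ lies in $D$, and $v \in U_j$ lies in another candidate.
For each $w \in D$, the colourings $\phi_u$ and $\phi_v$ use the same set of colours on the neighbours of $w$ in $J$.
If $w \in H(D)$, this is because the records agree.
If not, it is because these neighbours lie in $Y_j$, as $J-Y_j=\Gamma_j-A-K_j$.
Now $v \notin D \cup S_j$, so the restriction of $\phi_v$ to $D$ can be glued to the restriction of $\phi_u$ to $J$.
This contradicts \eqref{eq:noext}.
Let $D_j$ be the candidate containing $U_j$.

\medskip
In both cases (R1)--(R4) hold.
Apart from the choice of a partition of $Y_j$, the total loss is a factor of at most
$2^{\Delta+1}M \cdot 2 \cdot 2^{6|X|} \leq 2^{12(B+\Delta)}$.
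This gives (R5).
\end{proof}

Carry out rounds for as long as Lemma \ref{lem:round} applies, and let $d \leq L$ be their number.
Choose $v \in U_d$, and put $Z=Z_v$.
Every $S_j$ consists of vertices from the sequence $z_1,\ldots,z_{h-1}$ of $v$.
No spare contains $v$, so all spares are disjoint from $Z$.
Spares of different rounds are disjoint from each other.

A vertex that lies in $S_i$ and $S_l$ lies in $S_j$ whenever $i \leq j \leq l$.
By (R1), $S_{j-1} \cap S_j \subseteq T_j$.
Hence the rounds $j$ for which a given vertex lies in $T_j$ also form an interval.

If $i<j$, then every vertex of $\Gamma_i$ has a smaller index than every vertex of $\Gamma_j$.
Otherwise some vertex of $\Gamma_j$ would lie in the initial segment that defines $T_i$; having a neighbour in $D_j \subseteq D_i$, it would belong to $T_i$.
So on each side of $Z$, the sets $\Gamma_1,\Gamma_2,\ldots$ appear one after another.

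\begin{lem} \label{lem:long}
Let $1 \leq j \leq l \leq d$.
If $x \in T_j \cap T_l$ and $y \in S_j-x$, then $\ell_{D_j}(x,y) \geq l-j+1$.
Moreover, if $j<d$, then every ordering of a subset of $T_j \cap T_{j+1}$ is a $D_j$-chain.
\end{lem}

\begin{proof}
We use induction on $l-j$, the case $l=j$ being clear.
Let $l>j$.
Then $y$ has a neighbour in $D_j-D_{j+1}$.
This is immediate if $y \notin S_{j+1}$.
If $y \in S_{j+1}$, then $x,y \in T_{j+1}$, and $y$ has a neighbour in a spare of round $j+1$.
Take a shortest path in $G[D_j]$ from this neighbour to $D_{j+1}$, and let $y'$ be its last vertex outside $D_{j+1}$.
Then $y' \in S_{j+1}-x$.
Continue from $y'$ to $x$ along a longest crossing of $D_{j+1}$.
By induction, the resulting crossing of $D_j$ has at least $1+(l-j)$ interior vertices.

If $x,y \in T_j \cap T_{j+1}$ are distinct, then $x$ has a neighbour in $D_{j+1}$, and $y$ has a neighbour in a spare of round $j+1$.
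These two pieces are disjoint with no edge between them, so a path in $G[D_j]$ joining the two neighbours has at least three vertices.
\end{proof}

We modify $Z$ in two different ways.
The first bounds the total size of the neighbourhoods.

\begin{lem} \label{lem:width}
We have $|S_1|+\cdots+|S_d| \leq 4L$.
\end{lem}

\begin{proof}
On each side of $Z$, list the vertices of $\Gamma_1 \cup \cdots \cup \Gamma_d$ in order.
Suppose that $x$ is followed in its list by $y \in \Gamma_j$.
If $x \in T_j$, replace the segment of the side between $x$ and $y$ by a crossing of a spare of round $j$, with at least $\ell_{D_j}(x,y)$ interior vertices.
At most $|\Gamma_j|$ crossings are needed in round $j$, so by (R2) we may use distinct spares.
The result is a cycle.

By Lemma \ref{lem:long}, the crossing that follows $x$ has at least one interior vertex for each $l \geq j$ with $x \in T_l$.
In this way we count every pair $(x,l)$ with $x \in T_l$, unless $x$ is the last vertex of $\Gamma_1 \cup \cdots \cup \Gamma_l$ on its side.
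There are at most two exceptions for each $l$.
Therefore $\sum_l |T_l| \leq L+2d \leq 3L$.

Finally, a vertex of $S_j-T_j$ is not in $S_{j-1}$, so the sets $S_j-T_j$ are disjoint.
Their total size is at most $L$.
\end{proof}

The second modification pays for the fixed vertices.
Put $T_{d+1}=\emptyset$, and let
\[
\Gamma_j^* = K_j \cup \big((\Gamma_j-A) \cap T_{j+1}\big).
\]
Let $E$ be the child of $P$ that contains $v$.

\begin{lem} \label{lem:four}
We have $\ell(E) \geq 4\sum_{j=1}^d \max\{0,\,|\Gamma_j^*|-11\}$.
\end{lem}

\begin{proof}
Consider a round $j$ with $|\Gamma_j^*|>11$.
Call a vertex \emph{extreme} if it is the first or last vertex of $\Gamma_j-A$ on its side.
On each side with two extreme vertices, delete the edges and interior vertices of the segment between them.
At least one segment is deleted.

By (R3) and Lemma \ref{lem:long}, $\Gamma_j^*$ is the union of three disjoint $D_j$-chains.
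Removing the extreme vertices leaves at most seven chains, which we concatenate.
The resulting sequence has at least $|\Gamma_j^*|-4$ terms, and at least $|\Gamma_j^*|-11$ consecutive pairs $x,y$ with $\ell_{D_j}(x,y) \geq 3$.

Replace one deleted segment by a path that visits this sequence in order, joining successive vertices by crossings of distinct spares of round $j$.
Replace the other deleted segment, if there is one, by a crossing of one more spare.
At most $|T_j|$ crossings are needed.
So by (R2), each crossing may be chosen at least as long as the longest crossing of $D_j$ with the same ends.
The first new path then has at least $4(|\Gamma_j^*|-11)$ interior vertices.

The segments belonging to different rounds are disjoint, and contain neither $v$ nor a vertex of $A$.
We may therefore make all these replacements at once.
The new cycle consists of the original path on $A$, together with an $x_P$-$y_P$ path through $v$ whose interior avoids $A$.
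The latter is a crossing of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\sum_j \Delta_j \leq L$, and Lemma \ref{lem:width} gives $\sum_j |S_{j-1}| \leq 5L$.
Also $|U_d|<(L+2)^3 \leq 2^{6L}$.
Multiplying the inequalities (R5), we obtain
\[
|U| \leq r^{|Y|}\,2^{78L}\prod_{j=1}^d \min\{r,|S_j|\}^{|W_j|}.
\]

Since $S_j \cap Y \subseteq Y_{j-1}$, no vertex of $W_j$ lies in $A$.
A vertex of $W_j-K_j$ lies in $T_j-\Gamma_j$, and hence in $T_{j-1}$.
As it is not in $Y_{j-1}$, it lies in $\Gamma_{j-1}$.
Thus $W_j \subseteq \Gamma_{j-1}^* \cup \Gamma_j^*$, where $\Gamma_0^*=\emptyset$.
Since also $W_{j+1} \cap W_j=\emptyset$, the sets $W_j$ are pairwise disjoint.

The rounds with $|S_j| \leq \log k$ therefore contribute at most $(\log k)^L$ to the product.
By Lemma \ref{lem:width} there are at most $4L/\log k$ other rounds.
Their sets $W_j$ are covered by at most $8L/\log k$ of the sets $\Gamma_i^*$.
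By Lemma \ref{lem:four}, the total size of these sets is at most $\ell(E)/4+88L/\log k$.
So the other rounds contribute at most $r^{\ell(E)/4}2^{88L}$.
The theorem follows, with $C_1=2^{166}$.
\end{proof}

\begin{cor} \label{cor:four}
There is an absolute constant $C$ such that every $k$-critical graph of circumference $L$ has at most $(Ck^{1/4}\log k)^L$ vertices.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $P=D_0=V(G)-z_1$, with $Y=A=\{z_1,z_2\}$, and with $U=\Omega$.
Its hypothesis holds by Lemma \ref{lem:glue}.
Now use $\ell(E) \leq L$, $r^2 \leq 4^L$, and $n \leq 2^L|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The lower bound follows from Corollary \ref{cor:four} on taking logarithms.
For the upper bound, apply Corollary \ref{cor:stars} with $s=k-1$.
\end{proof}

\section{Graphs of large order} \label{sec:large}

Throughout this section, put
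\[
q=\lceil \log k\rceil, \qquad \mu=2L/q+r^q+1, \qquad N_k=r^{r^q+1}.
\]
Then $r^\mu \leq 4^L N_k$, and $N_k$ depends only on $k$.

We first show that few of the vertices joined only by short crossings are needed to obstruct a colouring.
The proof is a version of the depth-first search argument of \cite{AKS}.

\begin{lem} \label{lem:certificate}
Let $D$ be connected, and let $\phi$ be a colouring of $N(D)$ that does not extend to $D$.
Let $X \subseteq N(D)$, and suppose that $\ell_D(x,y) \leq q$ for all distinct $x,y \in X$.
Then there is a set $X' \subseteq X$, with $|X'| \leq r^q+1$, such that the restriction of $\phi$ to $(N(D)-X) \cup X'$ does not extend to $D$.
\end{lem}

\begin{proof}
Delete edges between $X$ and $D$ for as long as this leaves $\phi$ without an extension.
Let $X'$ be the set of vertices of $X$ that still have a neighbour in $D$.
It remains to bound $|X'|$.
We may assume that some edge $x_0w_0$ remains, with $x_0 \in X$ and $w_0 \in D$.
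Take a depth-first search tree of $G[D]$ rooted at $w_0$.

Let $e=xw$ be a remaining edge with $x \in X-x_0$ and $w \in D$.
The tree path from $w_0$ to $w$ is the interior of an $x_0$-$x$ crossing, so it has at most $q$ vertices.
There is an assignment $\psi_e$ of colours to $D$ under which $e$ is the only remaining edge whose ends have the same colour.
Let $\sigma_e$ be the sequence of colours that $\psi_e$ gives to the tree path from $w_0$ to $w$.

Suppose that $\sigma_e$ is a prefix of $\sigma_f$, for another such edge $f=x'w'$.
If $w$ lies on the tree path from $w_0$ to $w'$, then $\psi_f(w)=\psi_e(w)=\phi(x)$, contrary to the choice of $\psi_f$.
Otherwise the two tree paths diverge.
Let $D'$ be the subtree containing $w$ that hangs from their last common vertex.
The neighbours of $D'$ in $D$ lie on the common part of the paths, where $\psi_e$ and $\psi_f$ agree.
Using $\psi_f$ on $D'$ and $\psi_e$ on $D-D'$ gives an extension of $\phi$, a contradiction.

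So none of the sequences $\sigma_e$ is a prefix of another, and there are at most $r^q$ of them.
\end{proof}

\begin{lem} \label{lem:few}
Let $A$ be a set of at most $L$ vertices, and let $\Dd$ be a family of disjoint connected sets, all disjoint from $A$.
All but at most $L^3$ members $D$ of $\Dd$ have the following property.
For each $u \in D$ there is a set $Y \subseteq A$, with $|Y| \leq \mu$, such that the restriction of $\phi_u$ to $N(D)-(A-Y)$ does not extend to $D$.
\end{lem}

\begin{proof}
Reserve from $\Dd$ for $A$, and let $D$ be unreserved.
Choose a maximal collection of disjoint pairs $\{x,y\} \subseteq A$ with $\ell_D(x,y)>q$, and let $K$ be its union.
Order $K$ cyclically so that each pair is consecutive, and join successive vertices by crossings of distinct reserved sets.
If $K \neq \emptyset$, we obtain in this way a cycle of length at least $q|K|/2$.
Hence $|K| \leq 2L/q$.
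By Lemma \ref{lem:glue} and the maximality of the collection, Lemma \ref{lem:certificate} applies to $\phi_u$ and $X=(A \cap N(D))-K$.
Take $Y=K \cup X'$.
\end{proof}

A piece is \emph{spread} if it has children, and each child contains less than a quarter of its targets.
Starting from any piece $F$, pass to a child containing at least a quarter of the current targets for as long as possible.
We reach a piece $P \subseteq F$ such that
\begin{equation} \label{eq:spread}
|\Omega \cap F| \leq 4^L\,|\Omega \cap P|,
\end{equation}
and $P$ either is spread or contains just one target.

Let $\gamma(F)$ be the largest length of a cycle with at most one vertex outside $F$, or $0$ if there is no such cycle.

\begin{lem} \label{lem:eight}
There is an absolute constant $C_2$ such that every piece $F$ satisfies
\[
|\Omega \cap F| \leq N_k\, r^{\gamma(F)/8}\,(C_2\log k)^L .
\]
\end{lem}

\begin{proof}
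Choose $P$ as in \eqref{eq:spread}.
We may assume that $P$ is spread.
Let $E_0$ be a child of $P$ with $\ell(E_0)$ maximum.
For any other child $E$, longest $x_P$-$y_P$ crossings of $E$ and $E_0$ together form a cycle.
One of $x_P,y_P$ is the pivot of $P$, so this cycle has at most one vertex outside $F$.
Hence $\ell(E) \leq \gamma(F)/2$.

Let $U'$ be the set of targets in $P-E_0$, so that $|U'| \geq \frac34|\Omega \cap P|$.
Put $M=2L^3$.
We may assume that $|U'| \geq M$.
Let $\Dd$ consist of the maximal pieces in $P$ that contain at least one, and at most $|U'|/M$, members of $U'$.
These pieces partition $U'$ and avoid $A(P)$.
Apply Lemma \ref{lem:few} to $\Dd$ and $A(P)$.
The exceptional pieces contain at most half of $U'$.

To each remaining $u \in U'$, assign the set $Y$ given by that lemma and the parent of the member of $\Dd$ containing $u$.
There are at most $2^L$ possible sets $Y$.
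Each parent contains more than $|U'|/M$ members of $U'$, so there are at most $ML$ possible parents.
Therefore some set $U \subseteq U'$, of size at least $|U'|/(2^{L+1}ML)$, has a common set $Y$ and a common parent $D_0$.

Theorem \ref{thm:main} now applies, and provides a child $E \neq E_0$ of $P$ with
\[
|U| \leq r^{\mu+\ell(E)/4}(C_1\log k)^L \leq N_k\,r^{\gamma(F)/8}(4C_1\log k)^L .
\]
The other factors that we have lost amount to at most $C^L$, for an absolute constant $C$.
\end{proof}

\begin{cor} \label{cor:eight}
There is an absolute constant $C$ such that every $k$-critical graph $G$ with $n$ vertices and circumference $L$ satisfies
\[
n \leq N_k\,(Ck^{1/8}\log k)^L
\qquad\text{and}\qquad
n \leq N_k^2\,(Ck^{1/16}\log k)^{p(G)} .
\]
\end{cor}

\begin{proof}
The first inequality is Lemma \ref{lem:eight} for the root piece, together with $n \leq 2^L|\Omega|$.

For the second, choose $P$ as in \eqref{eq:spread}, starting from the root piece.
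Then $n \leq 8^L|\Omega \cap P|$.
Since $L \leq p(G)$, we may assume that $P$ is spread.

Apply Lemma \ref{lem:few} to the children of $P$ and the set $A(P)$.
For each non-exceptional child $D$, choose $u \in D$, and record the corresponding set $Y$ and the restriction of $\phi_u$ to $Y$.
Two children cannot have the same record, since the colouring chosen for the second would extend the record of the first.
Hence $P$ has at most $L^3+2^Lr^\mu$ children.

Let $F_0$ be a child with $\gamma(F_0)$ maximum, and let $F$ be another child with as many targets as possible.
Then
\[
|\Omega \cap F| \geq \frac{3\,|\Omega \cap P|}{4(L^3+2^Lr^\mu)} .
\]
Suppose that $\gamma(F)>0$.
Cycles attaining $\gamma(F)$ and $\gamma(F_0)$ share at most one vertex, because $F$ and $F_0$ are disjoint with no edge between them.
As $G$ is connected, some path contains all vertices of both cycles.
So in any case $\gamma(F) \leq (p(G)+1)/2$.
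Apply Lemma \ref{lem:eight} to $F$, and use $r^\mu \leq 4^LN_k$ and $k \leq L \leq p(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Take logarithms in Corollary \ref{cor:eight}, and let $n \to \infty$ with $k$ fixed.
We obtain
\[
\liminf_{n\to\infty}\frac{L_k(n)}{\log_k n} \geq \frac{\log k}{\frac18\log k+\log\log k+\log C},
\]
and the same inequality for $P_k(n)$ with $\frac1{16}$ in place of $\frac18$.
As $k \to \infty$, the right-hand sides tend to $8$ and $16$.

For the upper bounds, take $Q$ from Corollary \ref{cor:stars} with $s=k-2$, and apply Lemma \ref{lem:tree}.
Since $Q$ does not depend on $n$,
\[
\limsup_{n\to\infty}\frac{L_k(n)}{\log_k n} \leq 8+o(1)
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{P_k(n)}{\log_k n} \leq 16+o(1),
\]
where $o(1)$ tends to zero as $k \to \infty$.
\end{proof}

\end{document}
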